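\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sY}{{\mathcal Y}}

\begin{document}

\begin{abstract}
Parshall, Scott and Stewart showed that, for $r$ large in terms of the root system and $m$, the degree $m$ cohomology of a finite Chevalley group $G(p^r)$ in an irreducible module is a rational cohomology group of $G$, once the $p$-adic digits of the highest weight have been shifted cyclically. Their theorem extends to $\Ext^m$ between two irreducible modules when one highest weight has boundedly many digits. They asked what happens for arbitrary pairs.

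We treat all pairs, in every characteristic. As soon as $r$ exceeds an explicit bound, linear in $m$ and logarithmic in the Coxeter number, every class in $\Ext^m_{G(p^r)}(L(\lambda),L(\mu))$ is a sum of rational classes for $m+1$ prescribed shifts of $(\lambda,\mu)$. Moreover, the Poincar\'e series of these $\Ext$-groups is, through degree $m$, either zero or a quotient of two Poincar\'e series of $\Ext$-groups between irreducible $G$-modules. The number $m+1$ and the linear growth in $m$ are best possible. We also lower the threshold in the theorem of Parshall, Scott and Stewart to one of the optimal order $m^2$, and we show that the extension to all pairs which they proposed is false.
\end{abstract}

\title[Shifted cohomology for all pairs]{Shifted cohomology for all pairs of irreducible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

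Throughout, $G$ denotes a simple, simply connected algebraic group over $k=\overline{\mathbb F}_p$, split over ${\mathbb F}_p$, with root system $\Phi$ and Coxeter number $h$. For $q=p^r$, Steinberg's theorem identifies the irreducible modules of the finite Chevalley group $G(q)$ with the $G$-modules $L(\lambda)$, where $\lambda$ runs over the set $X_r^+$ of $q$-restricted weights. One would like the groups $\Ext^n_{G(q)}(L(\lambda),L(\mu))$ to be accessible from $G$ as well. The generic cohomology theorem of Cline, Parshall, Scott and van der Kallen \cite{CPSK77} achieves this when $\lambda,\mu$ are fixed and $r$ tends to infinity. For any given $q$, however, most pairs of weights lie outside its range.

Write $\lambda=\sum_{i<r}p^i\lambda_i$, with \emph{digits} $\lambda_i\in X_1^+$. Moving each digit $e$ places forward, with positions read modulo $r$, produces a weight $\lambda^{[e]_q}\in X_r^+$. The pair $(\lambda^{[e]_q},\mu^{[e]_q})$ is called a \emph{shift} of $(\lambda,\mu)$. Shifting amounts to a field automorphism of $G(q)$, so it preserves $\Ext$-groups for $G(q)$, although it changes those for $G$. Each shift therefore has its own restriction map
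\[
\res_e:\Ext^n_G(L(\lambda^{[e]_q}),L(\mu^{[e]_q}))\longrightarrow\Ext^n_{G(q)}(L(\lambda),L(\mu)).
\]
The main theorem of Parshall, Scott and Stewart \cite[Thm.~5.8]{PSS}\footnote{Results of \cite{PSS} and \cite{BNP14} are numbered as in the arXiv versions.} assumes that one of the two weights lies in $X_\epsilon^+$ and that $r\geq r_0(\Phi,m,\epsilon)$. It then provides a shift whose rational, generic and finite group $\Ext^n$ all agree for $n\leq m$. Without the bound $\epsilon$, no single shift need have the correct rational $\Ext$-groups \cite[Rem.~5.9]{PSS}. It is asked in \cite[Question~5.10]{PSS} whether some shift at least has the correct generic ones. This also fails, as the Steinberg module shows (Example \ref{steinberg}).

Our main result, Theorem \ref{main}, removes the hypothesis on the weights by using several shifts at once. Let
\[
\ell:=\lceil 2\log_p(h+1)\rceil .
\]
This integer is bounded independently of $p$, and it equals $1$ for $p\geq(h+1)^2$. We prove that, if $m\geq1$ and $r\geq(4m+1)\ell$, then for \emph{all} $\lambda,\mu\in X_r^+$,
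\begin{equation}\label{introspan}
\Ext^n_{G(q)}(L(\lambda),L(\mu))=\sum_{i=0}^m\operatorname{im}(\res_{i\ell}),\qquad n\leq m.
\end{equation}
The dimensions can also be found exactly. For $H=G$ or $G(q)$, put
\[
P_H(\lambda,\mu):=\sum_{n\geq0}\dim\Ext_H^n(L(\lambda),L(\mu))\,t^n .
\]
If $r\geq(5m+2)\ell$, then, again for all $\lambda,\mu\in X_r^+$,
\begin{equation}\label{introratio}
P_{G(q)}(\lambda,\mu)\,P_G(\lambda,\mu)\equiv P_G\big((q+1)\lambda,(q+1)\mu\big)\pmod{t^{m+1}}.
\end{equation}
For $r\geq(10m+2)\ell$, these two statements together determine every $\dim\Ext^m_{G(q)}(L(\lambda),L(\mu))$ from dimensions of $\Ext$-groups between irreducible $G$-modules. Already for $SL_2$ in characteristic $2$, no summand can be omitted from (\ref{introspan}), and both statements are false when $r=m$.

These results also sharpen the theorem of \cite{PSS} in its original setting. The proof in \cite{PSS} rests on a bound for the number of digits in which $\lambda$ and $\mu$ can differ when $\Ext^m_{G(q)}(L(\lambda),L(\mu))\neq0$. For small $p$, the bound obtained there has order $(m+h)\log(m+h)$, and the resulting $r_0$ has order at least $m(m+h)\log(m+h)$. Theorem \ref{digits} lowers the number of digits to $(4m+1)\ell$. Theorem \ref{single} then gives the conclusions of \cite[Thm.~5.8]{PSS} with an explicit threshold of the form
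\[
r_0=\epsilon+\frac{m^2}{\max(1,p-2)}+O\big(m\lceil\log_p(m+h)\rceil\big),
\]
where the implied constant is absolute. Example \ref{sl2} shows that, for $SL_2$ and $p=2$, any valid threshold is at least $(\frac14+o(1))m^2$. Thus one shift can require $r$ to be quadratic in $m$, whereas linear growth suffices for $m+1$ shifts.

In degree $1$, comparison theorems for all pairs were already known. Bendel, Nakano and Pillen showed that a single shift suffices when $r\geq3$ and $p\geq3(h-1)$ \cite{BNP02}, and later for any $p$ when $q$ is large enough \cite[Thm.~5.6]{BNP06}. The problem in higher degrees was raised by Stewart \cite[\S3]{SteSL3}. For $p$ large in terms of both $m$ and $h$, \cite[Thm.~6.2]{PSS} expresses $\Ext^m_{G(q)}$ by means of rational $\Ext$-groups of tensor products, and reduces it to one shift if $\lambda$ and $\mu$ have a zero digit in common. The stability ranges of \cite{CPSK77} were later improved in \cite{BNP14}, and a vanishing result from that paper enters Theorem \ref{single}. We know of no earlier result of the form (\ref{introspan}) or (\ref{introratio}) for general $m$; see \cite{Bendel} for a survey.

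Like \cite{PSS}, we depend on the Bendel--Nakano--Pillen filtration of $\ind_{G(q)}^Gk$ \cite{BNP11}. We use it to view $\Ext^\bullet_{G(q)}(L(\lambda),L(\mu))$ as the trace of a composite of functors, one for each block of digits, much as in the transfer matrix method of combinatorics.\footnote{The trace point of view is not itself new. See \cite[Prop.~4.22]{ADR}, where the representation category of $G(q)$ is obtained as a categorical trace of Frobenius.} Our contribution is the analysis of this composite. Each block of $\ell$ digits splits off the lowest cohomology of a complex as a trivial direct summand (Theorem \ref{split}). The splittings involve choices, but after $2m+1$ blocks they induce canonical projections in degrees $\leq m$ (Lemma \ref{natural}). This allows us to decompose the composite functor itself (Theorem \ref{box}), and hence its trace.

\section{Notation and preliminaries}

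Our general reference is \cite{Jantzen}. Let $T$ be a split maximal torus, and let $B=TU$ be the Borel subgroup belonging to the negative roots. The weights, dominant weights and $p^s$-restricted weights form the sets $X\supset X^+\supset X_s^+$, with $X_0^+=\{0\}$. The highest root is $\tilde\alpha$, the highest short root is $\alpha_0$, and $\rho$ is the sum of the fundamental weights. For $\nu\in X^+$, we have the induced module $\nabla(\nu)$ and the Weyl module $\Delta(\nu)=\nabla(\nu^*)^*$, where $\nu^*=-w_0\nu$. Let $F$ be the Frobenius endomorphism given by the ${\mathbb F}_p$-structure, and let $G_s=\ker F^s$. Pull-back along $F^s$ is written $M\mapsto M^{[s]}$. Its inverse, defined when $G_s$ acts trivially, is written $M\mapsto M^{[-s]}$.

For $\gamma\in X$, put $\|\gamma\|=\max_{\alpha\in\Phi}(\gamma,\alpha^\vee)$. On $X^+$ this is the additive function $(\gamma,\alpha_0^\vee)$. For a finite dimensional $G$-module $M$, let $\|M\|$ be the largest value of $\|\gamma\|$ on the weights of $M$, and $0$ if $M=0$. This maximum is attained at a dominant weight, and it is zero exactly when $G$ acts trivially. We have $\|M^*\|=\|M\|$, $\|M\otimes M'\|\leq\|M\|+\|M'\|$ and $\|L(\nu)\|=\|\nabla(\nu)\|=\|\nu\|$. If $\nu\in X_s^+$, then $\|\nu\|\leq(p^s-1)(h-1)$.

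\begin{lem}\label{standard}
Let $M$ be a finite dimensional $G$-module. The spaces $\opH^n(G,M)$ and $\opH^n(G_s,M)$ are finite dimensional, and the following hold.
\begin{enumerate}
\item[(a)] $\opH^n(G,M)=0$ if $n>h^2\|M\|/4$. In particular, $\opH^n(G,k)=0$ for $n>0$.
\item[(b)] $\opH^\bullet(G,\nabla(\nu^*)\otimes M)=0$ if $\nu\in X^+$ and $\|\nu\|>\|M\|$.
\item[(c)] $\|\opH^n(G_s,M)^{[-s]}\|\leq3n+\|M\|/p^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Finite dimensionality is clear for $G_s$. By \cite[II.4.7, II.4.10]{Jantzen}, $\opH^n(G,M)\cong\opH^n(B,M)$ is finite dimensional, and it vanishes unless $M$ has a weight $-\gamma$ with $\gamma$ a sum of at least $n$ simple roots. The height of $\gamma$ is $\frac12\sum_{\alpha>0}(\gamma,\alpha^\vee)$, and there are at most $h^2/2$ positive roots. This gives (a). The group in (b) is $\Ext_G^\bullet(\Delta(\nu),M)$, which is zero unless $M$ has a composition factor $L(\omega)$ with $\nu\leq\omega$. Part (c) is \cite[Thm.~3.5]{PSS}.
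\end{proof}

We work in the bounded below derived categories $D^+(G)$ and $D^+(G\times G)$ of rational modules. The cohomology modules of a complex $C$ are written ${\mathcal H}^n(C)$, and its hypercohomology is written $\opH^n(G,C)$. We say that $C$ \emph{lies in} a range of degrees if ${\mathcal H}^n(C)=0$ outside that range. It has \emph{finite type} if every ${\mathcal H}^n(C)$ is finite dimensional. The complexes of finite type lying in finitely many degrees form the bounded derived category of finite dimensional modules, in which idempotents split \cite[Cor.~2.10]{BS01}.

Fix an injective resolution $k\to I$ over $G$. For $H=G$ or $G_s$, we compute derived invariants as $R\Gamma(H,C)=(I\otimes C)^H$. On $D^+(G\times G)$, put
\[
\Gamma'=R\Gamma(G\times1,-),\qquad\Gamma''=R\Gamma(1\times G,-).
\]
Both functors take values in $D^+(G)$. With these models, operations performed in the first factor of $G\times G$ commute with those performed in the second, already on the level of complexes. The outer tensor product is denoted $\boxtimes$.

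A morphism is an \emph{$m$-equivalence} if it induces isomorphisms on ${\mathcal H}^n$ for all $n\leq m$. Derived invariants preserve $m$-equivalences, and so does tensoring with a complex lying in degrees $\geq0$. Indeed, these functors preserve the property of lying in degrees $>m$, so their cohomology in degrees $\leq m$ depends only on the truncation $\tau_{\leq m}$ of the argument.

Finally, a \emph{trivial complex} is a finite dimensional graded vector space with trivial action and zero differential. By Lemma \ref{standard}(a), the morphisms in $D^+(G)$ between trivial complexes are exactly the graded linear maps.

\section{Splitting off trivial modules}

Let $\lambda,\mu\in X_s^+$, and put $V=L(\lambda)^*\otimes L(\mu)$. The \emph{transfer functor of length $s$} attached to $(\lambda,\mu)$ is
\[
\Theta:D^+(G)\to D^+(G),\qquad\Theta C=R\Gamma(G_s,V\otimes C)^{[-s]} .
\]
It also acts on $D^+(G\times G)$ through the first factor, and $\Theta(C\boxtimes Y)=\Theta C\boxtimes Y$. Taking invariants in stages gives
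\begin{equation}\label{stages}
R\Gamma(G,Z\otimes\Theta C)\cong R\Gamma(G,Z^{[s]}\otimes V\otimes C),\qquad Z\in D^+(G).
\end{equation}
In particular, $\opH^\bullet(G,\Theta k)=\Ext_G^\bullet(L(\lambda),L(\mu))$.

For $0\leq d\leq s$, write $\lambda=\lambda^-+p^d\lambda^+$ with $\lambda^-\in X_d^+$, and similarly for $\mu$. Steinberg's tensor product theorem gives $V=V^-\otimes(V^+)^{[d]}$, in the evident notation. Taking invariants first under $G_d$, we obtain
\begin{equation}\label{compose}
\Theta\cong\Theta^+\Theta^-,
\end{equation}
where $\Theta^-$ has length $d$ and $\Theta^+$ has length $s-d$. Thus any division of the digits into consecutive blocks factors $\Theta$.

If $C$ has finite type, then ${\mathcal H}^n(\Theta C)$ is filtered by subquotients of the modules $\opH^{n-i}(G_s,V\otimes{\mathcal H}^i(C))^{[-s]}$. Hence $\Theta C$ has finite type. If $C$ also lies in degrees $\geq0$, Lemma \ref{standard}(c) gives, for $n\geq0$,
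\begin{equation}\label{growth}
\|{\mathcal H}^n(\Theta C)\|\leq\max_{0\leq i\leq n}\big(3(n-i)+2h-2+\|{\mathcal H}^i(C)\|/p^s\big).
\end{equation}
Accordingly, let $\sS^j$ be the full subcategory of complexes $C$ of finite type which lie in degrees $\geq j$ and satisfy
\[
\|{\mathcal H}^n(C)\|\leq2h+1+3(n-j)\quad\text{for all }n\geq j.
\]
Then $k\in\sS^0$ and $\sS^{j+1}=\sS^j[-1]\subset\sS^j$.

The next lemma uses the classical embedding of a restricted irreducible module in a tensor product with the Steinberg module. It contains the fact, proved in \cite[Prop.~3.1]{BNP06}, that $G$ acts trivially on $(V\otimes M)^{G_s}$ when $\|M\|<p^s$.

\begin{lem}\label{embed}
The module $V$ embeds in a finite dimensional $G$-module $J$, injective over $G_s$, such that
\[
\big\|\big((J\otimes M)^{G_s}\big)^{[-s]}\big\|\leq\|M\|/p^s
\]
for every finite dimensional $G$-module $M$.
\end{lem}

\begin{proof}
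Replacing $(\lambda,\mu)$ by $(\mu^*,\lambda^*)$ does not change $V$, so we may assume $\|\mu\|\leq\|\lambda\|$. Put $\omega=(p^s-1)\rho$. The Steinberg module $\St=L(\omega)=\Delta(\omega)$ is self-dual, and it is irreducible and injective over $G_s$. The universal property of Weyl modules gives a nonzero map $\St\to L(\lambda)\otimes L(\omega-\lambda)$. The adjoint map $L(\lambda)^*\to\St^*\otimes L(\omega-\lambda)$ is nonzero, hence injective. So $V$ embeds in $J:=\St^*\otimes L(\omega-\lambda)\otimes L(\mu)$.

Put $N=L(\omega-\lambda)\otimes L(\mu)\otimes M$. Then $(J\otimes M)^{G_s}=\Hom_{G_s}(\St,N)$, and evaluation embeds $\St\otimes\Hom_{G_s}(\St,N)$ in $N$. If $p^s\gamma$ is a dominant weight of $(J\otimes M)^{G_s}$, it follows that $\omega+p^s\gamma$ is a weight of $N$. Therefore
\[
\|\omega\|+p^s\|\gamma\|\leq\|N\|\leq\|\omega\|-\|\lambda\|+\|\mu\|+\|M\|\leq\|\omega\|+\|M\|.\qedhere
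\]
\end{proof}

\begin{thm}\label{split}
Let $\Theta$ be a transfer functor of length $s\geq\ell$, and let $C\in\sS^j$. Then $\Theta C\cong A\oplus C'$, where $A$ is a trivial complex concentrated in degree $j$ and $C'\in\sS^{j+1}$.
\end{thm}

\begin{proof}
We may take $j=0$. By hypothesis, $p^s\geq h^2+2h+1$. So (\ref{growth}) gives $\|{\mathcal H}^n(\Theta C)\|<3n+2h-1$. The left side is an integer, hence at most $2h+1+3(n-1)$. Thus $\tau_{\geq1}\Theta C\in\sS^1$. It remains to show that $A:={\mathcal H}^0(\Theta C)$ is trivial and that the canonical map $A\to\Theta C$ has a left inverse.

Take $J$ as in Lemma \ref{embed}, and let $W=R\Gamma(G_s,J\otimes C)^{[-s]}$. As $J$ is injective over $G_s$, we have ${\mathcal H}^i(W)=((J\otimes{\mathcal H}^i(C))^{G_s})^{[-s]}$. The embedding $V\subset J$ gives a morphism $\Theta C\to W$ which is injective on ${\mathcal H}^0$. The integers $x_i=\|{\mathcal H}^i(W)\|$ satisfy $p^sx_i\leq2h+1+3i$. In particular $x_0=0$, so ${\mathcal H}^0(W)$ and its submodule $A$ are trivial. If $x_i\geq1$, then $3i\geq(p^s-2h-1)x_i\geq h^2x_i$. Hence $i+1>h^2x_i/4$ for every $i\geq0$, and Lemma \ref{standard}(a) yields
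\begin{equation}\label{obstruction}
\Ext_G^{i+1}({\mathcal H}^i(W),{\mathcal H}^0(W))=0,\qquad i\geq1.
\end{equation}

The group (\ref{obstruction}) contains the obstruction to extending a morphism $\tau_{\leq i-1}W\to{\mathcal H}^0(W)$ to $\tau_{\leq i}W$. So the identity of ${\mathcal H}^0(W)$ extends successively over all these subcomplexes. If morphisms are represented by chain maps into an injective resolution of ${\mathcal H}^0(W)$, each chain map can be chosen to extend the preceding one. Their union is a morphism $W\to{\mathcal H}^0(W)$ inducing the identity on ${\mathcal H}^0$. For any linear projection of ${\mathcal H}^0(W)$ onto $A$, the composite $\Theta C\to W\to{\mathcal H}^0(W)\to A$ is the required left inverse.
\end{proof}

In particular, transfer functors of length $\geq\ell$ preserve $\sS^0$. For complexes $Z,M$ of finite type lying in degrees $\geq0$, put
\[
\langle Z,M\rangle=\sum_{n\geq0}\dim\opH^n(G,Z\otimes M)\,t^n\in\Z[[t]].
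\]
With respect to this pairing, a long transfer functor has rank at most one modulo a high power of $t$.

\begin{cor}\label{rankone}
Let $\Theta$ have length $n\ell$. For $M,M'\in\sS^0$, and $Z,Z'$ of finite type lying in degrees $\geq0$,
\[
\langle Z,\Theta M\rangle\langle Z',\Theta M'\rangle\equiv\langle Z',\Theta M\rangle\langle Z,\Theta M'\rangle\pmod{t^n}.
\]
\end{cor}

\begin{proof}
Let $\delta_\Theta(M,M')$ be the difference of the two sides. It is additive in each argument, and $\delta_\Theta(k,k)=0$. There is nothing to prove if $n=0$. Otherwise, write $\Theta=\Theta^+\Theta^-$ with $\Theta^-$ of length $\ell$. By Theorem \ref{split}, $\Theta^-M\cong k^a\oplus M_1[-1]$ and $\Theta^-M'\cong k^{a'}\oplus M_1'[-1]$, with $M_1,M_1'\in\sS^0$. Hence
\[
\delta_\Theta(M,M')=at\,\delta_{\Theta^+}(k,M_1')+a't\,\delta_{\Theta^+}(M_1,k)+t^2\delta_{\Theta^+}(M_1,M_1'),
\]
and induction on $n$ applies.
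\end{proof}

\section{Decomposing composites of transfer functors}\label{composites}

In this section, $\Theta_1,\dots,\Theta_N$ are transfer functors of length $\ell$. For $0\leq i\leq j\leq N$, put $\Theta_{i,j}=\Theta_j\cdots\Theta_{i+1}$, with $\Theta_{i,i}$ the identity. Starting from $Q_{i,i}=k$, use Theorem \ref{split} to fix, once and for all, isomorphisms
\begin{equation}\label{fixed}
\Theta_jQ_{i,j-1}\cong A_{i,j}\oplus Q_{i,j},\qquad i<j,
\end{equation}
where $Q_{i,j}\in\sS^{j-i}$ and $A_{i,j}$ is a trivial complex in degree $j-i-1$. These exhibit $Q_{i,j}$ as a direct summand of $\Theta_{i,j}k$.

A \emph{reduction} of $M\in\sS^0$ is a sequence of complexes $M_j\in\sS^j$, with $M_0=M$, together with isomorphisms
\begin{equation}\label{reduction}
\Theta_jM_{j-1}\cong A_j\oplus M_j,\qquad1\leq j\leq N,
\end{equation}
where $A_j$ is a trivial complex lying in degrees $\geq j-1$. Reductions exist by Theorem \ref{split}. Given one, put $M(\emptyset,j)=M_j$. For a nonempty subset $S=\{i_1<\dots<i_d\}$ of $\{1,\dots,j\}$, put
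\[
M(S,j)=Q_{i_d,j}\otimes A_{i_{d-1},i_d}\otimes\cdots\otimes A_{i_1,i_2}\otimes A_{i_1}.
\]
Transfer functors commute with tensoring by trivial complexes. So (\ref{fixed}) and (\ref{reduction}) give isomorphisms
\[
\Theta_{j+1}M(S,j)\cong M(S\cup\{j+1\},j+1)\oplus M(S,j+1).
\]
Iterating, we obtain
\begin{equation}\label{paths}
\Theta_{0,j}M\cong\bigoplus_{S\subseteq\{1,\dots,j\}}M(S,j),\qquad M(S,j)\in\sS^{j-|S|}.
\end{equation}
If $j\in S$, then $M(S,j)$ is a trivial complex. Let $M^{(j)}$ denote the sum of the $M(S,j)$ with $j\in S$. Let $\pi_j$ be the idempotent on $\opH^\bullet(G,\Theta_{0,j}M)$ which projects onto $\opH^\bullet(G,M^{(j)})=M^{(j)}$ along the other summands.

\begin{lem}\label{natural}
Suppose $n\leq m$ and $2m+1\leq j\leq N$. Then the endomorphism $\pi_j$ of $\opH^n(G,\Theta_{0,j}M)$ does not depend on the reduction, and it is natural in $M\in\sS^0$. It corresponds to $\pi_j$ under the identification $\opH^n(G,\Theta_{0,j}M)=\opH^m(G,\Theta_{0,j}(M[n-m]))$.
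\end{lem}

\begin{proof}
Let $f:M\to M'$ be a morphism in $\sS^0$, and choose reductions of $M$ and $M'$. Let $f_{S,S'}:M(S,j)\to M'(S',j)$ be the components of $\Theta_{0,j}f$.

Suppose that $S$ and $S'$ have an element $i$ in common. Then
\[
A=M(S\cap[1,i],i)\quad\text{and}\quad A'=M'(S'\cap[1,i],i)
\]
are trivial complexes. So the component $g:A\to A'$ of $\Theta_{0,i}f$ is a graded linear map. By construction, $f_{S,S'}$ is a component of
\[
\Theta_{i,j}g=\mathrm{id}\otimes g:\ \Theta_{i,j}k\otimes A\longrightarrow\Theta_{i,j}k\otimes A'.
\]
In (\ref{paths}), the source and target of this map are decomposed by means of one and the same decomposition of $\Theta_{i,j}k$. That decomposition comes from (\ref{fixed}), and its summands are indexed by the subsets of $\{i+1,\dots,j\}$. Hence $f_{S,S'}=0$ unless $S\cap[i,j]=S'\cap[i,j]$. In particular, if $f_{S,S'}\neq0$, then $j$ belongs to both sets or to neither.

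By (\ref{paths}), only sets with at least $j-m$ elements contribute to $\opH^n(G,-)$. Since $2(j-m)>j$, any two such sets meet. Therefore $\opH^n(G,\Theta_{0,j}f)$ commutes with $\pi_j$. Taking $f$ to be the identity shows that the reduction does not matter. For the last assertion, note that tensoring a reduction of $M$ with $k[n-m]$ gives a reduction of $M[n-m]$.
\end{proof}

Now let $K\in D^+(G\times G)$, and put $E_j=\Gamma'(\Theta_{0,j}K)$. Applying $\Theta_{j,N}$ to the adjunction morphism $k\boxtimes E_j\to\Theta_{0,j}K$ gives a morphism
\[
\kappa_j:\Theta_{j,N}k\boxtimes E_j\longrightarrow\Theta_{0,N}K,
\]
natural in $K$. The splittings of Theorem \ref{split} need not respect the second factor of $G\times G$. Lemma \ref{natural} lets us overcome this by means of Yoneda's lemma.

\begin{thm}\label{box}
Let $N=3m+1$, and assume that the restriction of $K$ to $G\times1$ belongs to $\sS^0$. Then there are direct summands $Y_j$ of $\tau_{\leq m}E_j$, for $2m+1\leq j\leq N$, such that the morphism
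\[
\beta:\bigoplus_{j=2m+1}^{N}Q_{j,N}\boxtimes Y_j\longrightarrow\Theta_{0,N}K
\]
induced by the $\kappa_j$ is an $m$-equivalence.
\end{thm}

\begin{proof}
Let $\sY_a$ be the full subcategory of $D^+(G)$ formed by the bounded complexes of finite type lying in degrees $\leq a$. For $Y\in\sY_a$, put
\[
M_Y=\Gamma''(K\otimes(k\boxtimes Y^*))=R\Hom_{1\times G}(Y,K)\in D^+(G).
\]
The module ${\mathcal H}^n(M_Y)$ has a finite filtration by subquotients of the modules $\opH^u(1\times G,{\mathcal H}^i(K)\otimes{\mathcal H}^v(Y^*))$, where $u+i+v=n$, $u,i\geq0$ and $v\geq-a$. It is therefore finite dimensional, and its weights occur among the weights, for the first factor, of the ${\mathcal H}^i(K)$ with $0\leq i\leq n+a$. Thus $M_Y[-a]\in\sS^0$. Since operations in the two factors commute,
\begin{equation}\label{represent}
R\Hom_G(Y,E_j)\cong R\Gamma(G,\Theta_{0,j}M_Y).
\end{equation}

We first construct $Y_j$. The complex $E_j$ has finite type and lies in degrees $\geq0$, so $\tau_{\leq m}E_j\in\sY_m$. For $Y\in\sY_m$, there are natural isomorphisms
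\[
\Hom(Y,\tau_{\leq m}E_j)\cong\Hom(Y,E_j)\cong\opH^m(G,\Theta_{0,j}(M_Y[-m])).
\]
By Lemma \ref{natural}, $\pi_j$ is an idempotent endomorphism of this functor on $\sY_m$. By Yoneda's lemma, it is induced by an idempotent of $\tau_{\leq m}E_j$. Let $Y_j$ be the image of that idempotent.

Next, take $Y\in\sY_0$, put $M=M_Y\in\sS^0$, and choose a reduction of $M$. For $n\leq m$, we have $Y[-n]\in\sY_m$ and $M_{Y[-n]}[-m]=M[n-m]$. By the last assertion of Lemma \ref{natural}, (\ref{represent}) identifies $\Hom(Y,Y_j[n])$ with the degree $n$ part of $M^{(j)}$. A complex of vector spaces is isomorphic to its cohomology, so
\[
R\Hom_G(Y,Y_j)\cong M^{(j)}_{\leq m}\oplus R_j,
\]
where $M^{(j)}_{\leq m}$ is the part of $M^{(j)}$ in degrees $\leq m$, and $R_j$ lies in degrees $>m$.

Apply $R\Hom_{1\times G}(Y,-)$ to $k\boxtimes E_j\to\Theta_{0,j}K$. The result is the adjunction morphism $R\Gamma(G,\Theta_{0,j}M)\to\Theta_{0,j}M$. By naturality, this restricts on $M^{(j)}$ to the inclusion given by (\ref{paths}). Consequently $R\Hom_{1\times G}(Y,\beta)$ is a morphism
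\[
\bigoplus_{j=2m+1}^NQ_{j,N}\otimes\big(M^{(j)}_{\leq m}\oplus R_j\big)\longrightarrow\Theta_{0,N}M
\]
which, on each $Q_{j,N}\otimes M^{(j)}_{\leq m}$, is the inclusion into
\[
Q_{j,N}\otimes M^{(j)}=\bigoplus_{\max S=j}M(S,N).
\]
The remaining summands of the source, the $Q_{j,N}\otimes R_j$, lie in degrees $>m$. The remaining summands of the target are of two kinds. Some come from the part of an $M^{(j)}$ in degrees $>m$. The others are the $M(S,N)$ with $S\subseteq\{1,\dots,2m\}$, for which $N-|S|\geq m+1$. Both kinds lie in degrees $>m$. Thus $R\Hom_{1\times G}(Y,\beta)$ is an $m$-equivalence.

Taking cohomology in degree $m$, we find that $\Hom_{1\times G}(Y',\beta)$ is bijective for every $Y'=Y[-m]\in\sY_m$. After restriction to $1\times G$, the source and target of $\tau_{\leq m}\beta$ both belong to $\sY_m$. A second use of Yoneda's lemma shows that $\tau_{\leq m}\beta$ is an isomorphism there. Hence $\beta$ is bijective on ${\mathcal H}^n$ for $n\leq m$.
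\end{proof}

\section{$G(q)$-cohomology as a trace}

Let $G\times G$ act on $k[G]$ by $((g,g')f)(x)=f(g'^{-1}xg)$. We need the following known results; see also \cite[\S4]{PSS}.

\begin{lem}[\cite{Kop84}, \cite{BNP11}]\label{filtration}
(a) For each $c\geq0$, $k[G]$ has a $G\times G$-submodule $\sO_c$, containing the constants, which is filtered by the modules $\nabla(\nu)\boxtimes\nabla(\nu^*)$ with $\nu\in X^+$ and $\|\nu\|\leq c$, each occurring once. The quotient $\sO_c/k$ is filtered by those with $0<\|\nu\|\leq c$, and $k[G]/\sO_c$ has an exhaustive ascending filtration by those with $\|\nu\|>c$.

(b) Let $q=p^r$, and let $\sG_r$ be the pull-back of $k[G]$ along $g\mapsto(g,F^r(g))$. Then $\sG_r\cong\ind_{G(q)}^Gk$. For every $G$-module $V$, restriction to $G(q)$ followed by evaluation at $1$ is an isomorphism $\opH^\bullet(G,V\otimes\sG_r)\to\opH^\bullet(G(q),V)$.
\end{lem}

For $K\in D^+(G\times G)$, let $\tr^n(K)=\opH^n(G,K)$, where $G$ acts diagonally. Suppose $\Theta$ is the transfer functor of length $r$ attached to $\lambda,\mu\in X_r^+$. The map $g\mapsto(g,F^r(g))$ sends $G_r$ into the first factor, and it induces the diagonal map on $G/G_r\cong G$. Taking $G_r$-invariants first, we get
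\begin{equation}\label{trace}
\tr^n(\Theta k[G])\cong\opH^n(G,V\otimes\sG_r)\cong\Ext^n_{G(q)}(L(\lambda),L(\mu)).
\end{equation}

\begin{lem}\label{truncate}
Let $m\geq1$ and $\sO=\sO_{4h+6m}$. Let $\Theta$ be a transfer functor of length $s\geq1$.
\begin{enumerate}
\item[(a)] The map $\tr^n(\Theta\sO)\to\tr^n(\Theta k[G])$ is bijective for $n\leq m$.
\item[(b)] For $M\in\sS^0$, there is an $m$-equivalence $\Gamma''(\Theta\sO\otimes(k\boxtimes M))\to\Theta M$.
\item[(c)] If $s\geq m\ell$, the restriction of $\Theta\sO$ to $G\times1$ belongs to $\sS^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Cohomology commutes with direct limits. So, in (a) and (b), the contribution of $k[G]/\sO$ can be examined one section $\nabla(\nu)\boxtimes\nabla(\nu^*)$ at a time, where $\|\nu\|>4h+6m$.

Part (a) is a variant of \cite[Thm.~4.4]{PSS}. For $i\leq m$, (\ref{growth}) gives
\[
\|{\mathcal H}^i(\Theta\nabla(\nu))\|\leq3m+2h-2+\|\nu\|/2<\|\nu\|.
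\]
By Lemma \ref{standard}(b), $\opH^n(G,\Theta\nabla(\nu)\otimes\nabla(\nu^*))=0$ for $n\leq m$, and (a) follows.

For (b), $k[G]\otimes(k\boxtimes M)$ is a complex of injective $1\times G$-modules, and evaluation at $1$ identifies its invariants with $M$. For $i\leq m$, we have $\|{\mathcal H}^i(M)\|\leq2h+1+3m<\|\nu\|$. Hence $\opH^n(G,\nabla(\nu^*)\otimes M)=0$ for $n\leq m$. So $\Gamma''(\sO\otimes(k\boxtimes M))\to M$ is an $m$-equivalence. Now apply $\Theta$.

In (c), $p^s\geq(h+1)^{2m}\geq1+2mh$, so $(4h+6m)/p^s<4$. By (\ref{growth}), $\|{\mathcal H}^n(\Theta\sO)\|\leq3n+2h+1$.
\end{proof}

We now locate the maps $\res_e$ in this picture. Let $0\leq e\leq r$ and $d=r-e$, and use the notation of (\ref{compose}) with $s=r$. Then $\lambda^{[e]_q}=\lambda^++p^e\lambda^-$, and
\[
V':=L(\lambda^{[e]_q})^*\otimes L(\mu^{[e]_q})=V^+\otimes(V^-)^{[e]}.
\]
The modules $(V')^{[d]}=(V^+)^{[d]}\otimes(V^-)^{[r]}$ and $V$ agree on $G(q)$. By definition, $\res_e:\opH^\bullet(G,V')\to\opH^\bullet(G(q),V)$ is pull-back along $F^d:G(q)\to G$.

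\begin{lem}\label{cut}
Let $E=\Gamma'(\Theta^-k[G])$, and let $\kappa:\Theta^+k\boxtimes E\to\Theta k[G]$ be obtained by applying $\Theta^+$ to the adjunction morphism. Then $E\cong V^-$, and (\ref{trace}) identifies $\tr^\bullet(\kappa)$ with $\res_e$.
\end{lem}

\begin{proof}
By (\ref{stages}), $E=\Gamma'((V^-\boxtimes k)\otimes k[G])$. The module in parentheses is injective over $G\times1$, and evaluation at $1$ identifies its invariants with $V^-$. So there is a $G\times G$-map $\iota:k\boxtimes V^-\to(V^-\boxtimes k)\otimes k[G]$ which is a right inverse to evaluation at $1$. The adjunction morphism is the composite
\[
k\boxtimes V^-\longrightarrow R\Gamma(G_d,k)^{[-d]}\boxtimes V^-\longrightarrow\Theta^-k[G],
\]
where the first arrow is canonical and the second is induced by $\iota$. On applying $\Theta^+$ and $\tr^\bullet$, this becomes
\[
\opH^\bullet(G,V')\longrightarrow\opH^\bullet(G,(V')^{[d]})\longrightarrow\opH^\bullet(G,V\otimes\sG_r).
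\]
The first map is pull-back along $F^d$. The second is induced by $1\otimes\iota:(V^+)^{[d]}\otimes(V^-)^{[r]}\to V\otimes\sG_r$. After restriction to $G(q)$ and evaluation at $1$, the map $1\otimes\iota$ becomes the identification of $(V')^{[d]}$ with $V$. The lemma now follows from Lemma \ref{filtration}(b).
\end{proof}

\section{Shifts and extensions}

We can now prove the main theorem. Think of the $r$ digits as arranged on a circle. By Lemma \ref{cut}, cutting the circle at any point gives the rational $\Ext$-groups of a shift, and Theorem \ref{box} says that $m+1$ cuts account for everything in degrees $\leq m$. For the dimension formula, Corollary \ref{rankone} says that going once around the circle is an operator of rank at most one modulo $t^{m+1}$. Going around once more therefore multiplies by its trace.

\begin{thm}\label{main}
Let $p$ be any prime, $m\geq1$, $q=p^r$ and $\ell=\lceil2\log_p(h+1)\rceil$. Let $\lambda,\mu\in X_r^+$ be arbitrary.

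(a) If $r\geq(4m+1)\ell$, then for every $n\leq m$ the map
\[
\sum_{i=0}^m\res_{i\ell}:\ \bigoplus_{i=0}^m\Ext_G^n\big(L(\lambda^{[i\ell]_q}),L(\mu^{[i\ell]_q})\big)\longrightarrow\Ext^n_{G(q)}(L(\lambda),L(\mu))
\]
is surjective.

(b) Suppose $r\geq(5m+2)\ell$. Let $\xi,\eta\in X^+$ have the same first $(m+1)\ell$ digits as $\lambda,\mu$, respectively. Then
\[
P_{G(q)}(\lambda,\mu)\,P_G(\xi,\eta)\equiv P_G(\lambda+q\xi,\mu+q\eta)\pmod{t^{m+1}}.
\]

(c) Suppose $r\geq(10m+2)\ell$. If $(\lambda',\mu')$ is any shift of $(\lambda,\mu)$ with $P_G(\lambda',\mu')\not\equiv0\pmod{t^{m+1}}$, then the quotient below lies in ${\mathbb Q}[[t]]$, and
\[
P_{G(q)}(\lambda,\mu)\equiv\frac{P_G\big((q+1)\lambda',(q+1)\mu'\big)}{P_G(\lambda',\mu')}\pmod{t^{m+1}}.
\]
If none of the $m+1$ shifts in (a) has this property, then $P_{G(q)}(\lambda,\mu)\equiv0\pmod{t^{m+1}}$.
\end{thm}

\begin{proof}
Let $N=3m+1$ and $\sO=\sO_{4h+6m}$. Any transfer functor $\Xi$ of length at least $(4m+1)\ell$ factors as $\Theta_N\cdots\Theta_1\Xi_0$, where each $\Theta_j$ has length $\ell$ and $\Xi_0$ has length at least $m\ell$. By Lemma \ref{truncate}(c), Theorem \ref{box} applies to $K=\Xi_0\sO$. Writing $Q_j=Q_{j,N}\in\sS^0$, we obtain an $m$-equivalence
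\begin{equation}\label{kernel}
\beta:\bigoplus_{j=2m+1}^NQ_j\boxtimes Y_j\longrightarrow\Xi\sO,
\end{equation}
in which each $Y_j$ has finite type and lies in degrees $\geq0$.

(a) Let $\Xi$ be the transfer functor of length $r$ attached to $(\lambda,\mu)$. By Lemma \ref{truncate}(a) and (\ref{trace}), $\tr^n(\beta)$ is an isomorphism onto $\Ext^n_{G(q)}(L(\lambda),L(\mu))$ for $n\leq m$. The $j$th component of $\beta$ factors through $\kappa_j$, which is natural with respect to $\sO\to k[G]$. So the $j$th component of $\tr^n(\beta)$ factors through the map $\tr^n(\kappa)$ of Lemma \ref{cut}, taken with $\Theta^+=\Theta_{j,N}$. That map is $\res_{(N-j)\ell}$. As $N-j$ runs from $0$ to $m$, (a) follows.

(b) Let $\Theta$ be the transfer functor of the first $s=(m+1)\ell$ digits of $(\lambda,\mu)$. Let $\Xi$ now be that of the remaining $r-s\geq(4m+1)\ell$ digits. The pair $(\lambda,\mu)$ has transfer functor $\Xi\Theta$, while $\Theta\Xi$ belongs to one of its shifts. Shifting does not change $P_{G(q)}$. Apply $\Theta$ and $\tr^\bullet$ to (\ref{kernel}). By Lemma \ref{truncate}(a) and (\ref{trace}), we get
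\begin{equation}\label{first}
P_{G(q)}(\lambda,\mu)\equiv\sum_j\langle Y_j,\Theta Q_j\rangle .
\end{equation}
All congruences in this part of the proof are modulo $t^{m+1}$.

Write $\xi=\xi^-+p^s\xi^+$ and $\eta=\eta^-+p^s\eta^+$, with $\xi^-,\eta^-\in X_s^+$, and put $Z=L(\xi^+)^*\otimes L(\eta^+)$. By hypothesis, $\Theta$ is also the transfer functor of $(\xi^-,\eta^-)$. So (\ref{stages}) and (\ref{compose}) give
\begin{equation}\label{second}
P_G(\xi,\eta)=\langle Z,\Theta k\rangle,\qquad P_G(\lambda+q\xi,\mu+q\eta)=\langle Z,\Theta\Xi\Theta k\rangle .
\end{equation}
Now use (\ref{kernel}) together with Lemma \ref{truncate}(b) for $M=\Theta k\in\sS^0$. They give an $m$-equivalence
\[
\bigoplus_jQ_j\otimes R\Gamma(G,Y_j\otimes\Theta k)\longrightarrow\Xi\Theta k .
\]
From this, and then from Corollary \ref{rankone}, we obtain
\[
\langle Z,\Theta\Xi\Theta k\rangle\equiv\sum_j\langle Z,\Theta Q_j\rangle\langle Y_j,\Theta k\rangle\equiv\sum_j\langle Y_j,\Theta Q_j\rangle\langle Z,\Theta k\rangle .
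\]
In view of (\ref{first}) and (\ref{second}), this is (b).

(c) Apply (b) to $(\lambda',\mu')$, with $2m$ in place of $m$ and with $(\xi,\eta)=(\lambda',\mu')$. The resulting congruence holds modulo $t^{2m+1}$. The series $P_G(\lambda',\mu')$ is $t^d$ times a unit of ${\mathbb Q}[[t]]$, for some $d\leq m$. Dividing by it gives the formula. The last assertion follows from (a).
\end{proof}

We turn to the bound on digits. An \emph{arc} in $\Z/r\Z$ means a set of consecutive residues.

\begin{thm}\label{digits}
(a) Let $\lambda,\mu\in X^+$, and suppose $\Ext_G^n(L(\lambda),L(\mu))\neq0$. Then the set $\{i:\lambda_i\neq\mu_i\}$ is covered by $n$ intervals, each consisting of $2\ell$ integers.

(b) Let $\lambda,\mu\in X_r^+$ and $m\geq1$, and suppose $\Ext^n_{G(q)}(L(\lambda),L(\mu))\neq0$ for some $n\leq m$. If $r\geq(4m+1)\ell$, then $\{i:\lambda_i\neq\mu_i\}$ is covered by $m$ arcs of $\Z/r\Z$, each of size $2\ell$. For every $r$, this set has at most $(4m+1)\ell$ elements.
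\end{thm}

\begin{proof}
Choose $N$ with $\lambda,\mu\in X^+_{N\ell}$, and let $\Theta_i$ be the transfer functor of the $i$th block of $\ell$ digits. Give $M=k$ the reduction $M_j=Q_{0,j}$, $A_j=A_{0,j}$. Since $\opH^n(G,\Theta_{0,N}k)\neq0$, (\ref{paths}) provides a set $S$, omitting at most $n$ elements of $\{1,\dots,N\}$, with $M(S,N)\neq0$.

If $i-1$ and $i$ both lie in $S\cup\{0\}$, then $A_{i-1,i}={\mathcal H}^0(\Theta_ik)$ is a tensor factor of $M(S,N)$, so it is nonzero. This is the space of $G_\ell$-homomorphisms between the irreducible $G_\ell$-modules labelled by the $i$th blocks of $\lambda$ and $\mu$. Those blocks are therefore equal. Thus every block in which $\lambda$ and $\mu$ differ has index $i$ or $i+1$, for some $i\in\{1,\dots,N\}\setminus S$. This proves (a).

If $r\geq(4m+1)\ell$, then Theorem \ref{main}(a) lets us apply (a) to a shift of $(\lambda,\mu)$, and (b) follows. For smaller $r$, the last assertion of (b) is trivial.
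\end{proof}

Put $p^*=\max(1,p-2)$ and, for $m\geq1$,
\[
z=\lceil m/p^*\rceil+\lceil\log_p(4h+6m+1)\rceil .
\]
The next lemma is obtained by the method of \cite{BNP14}. We quote from \cite[Prop.~2.4.1]{BNP14} that, for $\nu\in X$ with $(\nu,\tilde\alpha^\vee)>0$,
\begin{equation}\label{bnp}
\opH^n(B_s,\nu)=0\quad\text{whenever}\quad s\geq n/p^*+\big\lceil\log_p\big((\nu,\tilde\alpha^\vee)+1\big)\big\rceil .
\end{equation}

\begin{lem}\label{zeros}
Let $r\geq z$, and suppose that the first $z$ digits of $\lambda,\mu\in X_r^+$ are all zero. Then restriction $\Ext^n_G(L(\lambda),L(\mu))\to\Ext^n_{G(q)}(L(\lambda),L(\mu))$ is bijective for $n\leq m$.
\end{lem}

\begin{proof}
The transfer functor of $(\lambda,\mu)$ factors as $\Theta=\Theta^+\Theta^-$, with $\Theta^-=R\Gamma(G_z,-)^{[-z]}$. Let $\nu\in X^+$ satisfy $0<\|\nu\|\leq4h+6m$. By (\ref{bnp}), $\opH^n(B_z,\nu)=0$ for $n\leq m$. The spectral sequence
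\[
R^i\ind_B^G\big(\opH^j(B_z,\nu)^{[-z]}\big)\Longrightarrow\opH^{i+j}(G_z,\nabla(\nu))^{[-z]}
\]
of \cite[II.12.2]{Jantzen} then shows that $\Theta^-\nabla(\nu)$ lies in degrees $>m$. Hence so does $\Theta(\sO_{4h+6m}/k)$. By Lemma \ref{truncate}(a), the inclusion $k\to k[G]$ induces a bijection on $\tr^n\Theta$ for $n\leq m$. By Lemma \ref{filtration}(b), this bijection is the restriction map.
\end{proof}

\begin{thm}\label{single}
Let $m\geq1$ and $\epsilon\geq0$, and suppose
\[
r\geq\epsilon+(m+1)(4\ell+z).
\]
Let $\lambda,\mu\in X_r^+$, with at least one of them in $X_\epsilon^+$. Then $(\lambda,\mu)$ has a shift $(\lambda',\mu')$ for which restriction
\[
\Ext^n_G(L(\lambda'),L(\mu'))\longrightarrow\Ext^n_{G(p^{r'})}(L(\lambda'),L(\mu'))
\]
is bijective for all $n\leq m$ and all $r'\geq r$. In particular, for $n\leq m$,
\[
\Ext^n_{G(q)}(L(\lambda),L(\mu))\cong\Ext^n_{G,\gen}(L(\lambda'),L(\mu'))\cong\Ext^n_G(L(\lambda'),L(\mu')),
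\]
where $\Ext^n_{G,\gen}$ is the stable value of $\Ext^n_{G(p^{r'})}$ as $r'\to\infty$.
\end{thm}

\begin{proof}
Suppose first that the digits of both weights vanish on an arc of size $z$ in $\Z/r\Z$. Choose the shift which moves this arc to the positions $0,\dots,z-1$. Lemma \ref{zeros} then applies for every $r'\geq r$.

Suppose there is no such arc. We take $(\lambda',\mu')=(\lambda,\mu)$ and show that all the groups in question are zero. If one were not, Theorem \ref{digits} would cover $\{i:\lambda_i\neq\mu_i\}$ by $m$ intervals, or by $m$ arcs of some $\Z/r'\Z$, each of size $2\ell$. Each of these meets $\{0,\dots,r-1\}$ in an arc of $\Z/r\Z$, possibly empty. Add the arc $\{0,\dots,\epsilon-1\}$. Outside these $m+1$ arcs, both weights have zero digits. Their complement is a union of at most $m+1$ arcs, and it has at least $r-\epsilon-2m\ell\geq(m+1)z$ elements. So it contains an arc of size $z$, a contradiction.
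\end{proof}

\begin{rem}
Let $G=SL_2$ and $p>3$, and let $\lambda=\mu=1+p+\dots+p^{r-1}$. By \cite[Thm.~1]{SteUnb}, $P_G(\lambda,\lambda)\equiv1+(r-1)t^2\pmod{t^3}$. In \cite[Rem.~5.9]{PSS} it is shown that $\dim\Ext^2_{G(q)}(L(\lambda),L(\lambda))\geq r$, so that no single shift gives the right answer. The weight $(q+1)\lambda$ has the same form as $\lambda$, with $2r$ digits. For $r\geq12\ell$, Theorem \ref{main}(b) therefore gives the exact dimension, namely $(2r-1)-(r-1)=r$.
\end{rem}

\section{Examples and sharpness}

The first example gives a negative answer to \cite[Question~5.10]{PSS}, for every root system and every $m\geq2$.

\begin{exa}\label{steinberg}
Let $p>h$, let $r\geq1$ be arbitrary, and take $\lambda=\mu=(q-1)\rho$. This pair is fixed by every shift. As $\St=L(\lambda)$ is projective over $G(q)$, we have $\Ext^2_{G(q)}(\St,\St)=0$. We claim that $\Ext^2_{G,\gen}(\St,\St)\neq0$.

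Consider the spectral sequence
\[
E_2^{i,j}=\Ext^i_G\big(\St,\St\otimes\opH^j(G_1,k)^{[-1]}\big)\Longrightarrow\Ext_G^{i+j}(\St^{[1]},\St^{[1]}).
\]
Since $\St=\Delta(\lambda)=\nabla(\lambda)$, we have $E_2^{i,0}=0$ for $i>0$. Since $p>h$, we have $\opH^1(G_1,k)=0$ and $\opH^2(G_1,k)^{[-1]}\cong{\mathfrak g}^*$, where ${\mathfrak g}$ is the Lie algebra of $G$ \cite{AJ84}. Hence
\[
\Ext^2_G(\St^{[1]},\St^{[1]})\cong\Hom_G({\mathfrak g}\otimes\St,\St).
\]
The action of ${\mathfrak g}$ on $\St$ is a nonzero element of this space. Further Frobenius twists act injectively on rational cohomology \cite{CPS83}, and a sufficiently high twist computes generic cohomology \cite{CPSK77}. The claim follows.
\end{exa}

The second example tests the numerical bounds. It uses the known cohomology of $SL_2(2^r)$ (see \cite{Carlson}), whose short derivation we include.

\begin{exa}\label{sl2}
Let $G=SL_2$ and $p=2$, so that $\ell=4$, and identify $X$ with $\Z$. By \cite[\S4]{CPSK77},
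\[
\opH^\bullet(U,k)=k[x_0,x_1,\dots],\qquad\opH^\bullet(U(q),k)=k[x_0,\dots,x_{r-1}].
\]
Here $x_i$ has degree $1$ and weight $2^{i+1}$, restriction reduces the indices modulo $r$, and $F$ raises them by $1$. For $I\subseteq\{0,\dots,r-1\}$, put $\lambda_I=\sum_{i\in I}2^i$, so that $L(\lambda_I)=\bigotimes_{i\in I}L(1)^{[i]}$. The $U$-module $L(1)^{[i]}$ is the self-extension of $k$ with class $x_i$. Bring in the tensor factors one at a time. At each step, the connecting map is multiplication by $x_i$, which is injective. It follows that, for $U$ and for $U(q)$, the cohomology of $L(\lambda_I)$ is the polynomial ring modulo $(x_i:i\in I)$, tensored with the weight $-\lambda_I$.

We have $\opH^n(G,-)=\opH^n(U,-)^T$. Distinct Sylow $2$-subgroups of $G(q)$ meet trivially, so also $\opH^n(G(q),-)=\opH^n(U(q),-)^{T(q)}$ for $n>0$. Thus, for $n>0$, the space $\opH^n(G(q),L(\lambda_I))$ has as a basis the monomials of degree $n$ in the $x_j$, $j\notin I$, whose weight is congruent to $\lambda_I$ modulo $q-1$. Restriction embeds $\opH^n(G,L(\lambda_I))$ as the span of those whose weight equals $\lambda_I$. None of the latter involves $x_{r-1}$. We draw three conclusions.

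(a) \emph{A threshold for Theorem \ref{main} must grow at least linearly in $m$.} The monomial $x_0\cdots x_{r-1}$ shows that $\opH^r(G(q),k)\neq0$, while $\opH^r(G,k)=0$. So all three parts of the theorem fail for $r=m$ and $\lambda=\mu=0$.

(b) \emph{All $m+1$ shifts in Theorem \ref{main}(a) are needed.} Let $r\geq(4m+1)\ell$, and let $\Sigma$ consist of any $m$ of the numbers $0,\ell,\dots,m\ell$. Take $I=\{-e:e\in\Sigma\}$, with indices read modulo $r$. Then $\prod_{i\in I}x_{i-1}$ is a nonzero class in $\opH^m(G(q),L(\lambda_I))$. The image of $\res_e$ is spanned by monomials not involving $x_{-e-1}$. So this class is not in the sum of the images of the $\res_e$, $e\in\Sigma$.

(c) \emph{A threshold for Theorem \ref{single} must grow quadratically in $m$, even when $\epsilon=0$.} Let $d\geq2$ and $r=d^2$, and let $I=\{a,a+d,\dots,a+(d-1)d\}$, where $0\leq a<d$. The resulting weights $\lambda_I$ form a single orbit under shifting. For each of them, we exhibit a basis monomial of degree at most $2d+1$ whose weight is not equal to $\lambda_I$.

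If $a=0$, the monomial $\prod_{i\in I}x_{i-1}$ will do, since it involves $x_{r-1}$. If $a\geq1$, replace the factor $x_{a-1}$ of that monomial by $y\prod_{j=0}^{a-2}x_j$, where $y=x_{r-1}^2$ if $r-1\notin I$ and $y=x_{r-2}^4$ otherwise. No index in $I$ is used, the weight becomes $\lambda_I+2(q-1)$, and the degree is at most $(d-1)+(a-1)+4\leq2d+1$.

Hence, for every shift $\lambda'$ of $\lambda_I$, there is an $n\leq2d+1$ with
\[
\dim\opH^n(G,L(\lambda'))<\dim\opH^n(G(q),L(\lambda_I)).
\]
So the conclusion of Theorem \ref{single} fails for $r=\lfloor(m-1)/2\rfloor^2$ whenever $m\geq5$. Together with that theorem, this places the best constant $r_0(A_1,m)$ in \cite[Thm.~5.8(a)]{PSS} between $(\frac14+o(1))m^2$ and $(1+o(1))m^2$.
\end{exa}

These examples concern the dependence on $m$. We do not know whether the remaining logarithmic dependence on $h$ is necessary.

\begin{ques}
Is there a function $f$ of $m$ alone such that, for every root system, every prime $p$ and every $r\geq f(m)$, the images of the maps $\res_e$, $0\leq e<r$, span $\Ext^m_{G(q)}(L(\lambda),L(\mu))$ for all $\lambda,\mu\in X_r^+$?
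\end{ques}

\end{document}
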